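\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}

\begin{document}
\title{The number of division algebras of prime dimension over $\F_q$ grows at least quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}
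\maketitle

\begin{abstract}
Over a large finite field, the only division algebras of prime dimension known until recently were fields and Albert's twisted fields, and Kaplansky conjectured in 1975 that there are no others in dimension five. Nagy and Zhou have now found further examples in every dimension $n\ge5$ coprime to $6$, but only for $q\equiv1\pmod 3$, and only in at most $\varphi(n)$ isotopy classes, where $\varphi$ is Euler's totient function. In this paper, we construct, for every prime power $q=p^e\ge4$ and every $n\ge5$, at least $\frac{\varphi(n)}{2}\left\lceil\frac{(q-2)(q-3)}{e}\right\rceil$ non-isotopic division algebras of dimension $n$ with center $\F_q$, none of which is isotopic to a field or a twisted field. Hence, twisted fields are not the whole story in any characteristic, and in each prime dimension $n\ge5$ they form a vanishing proportion of all isotopy classes as $q$ grows. We also determine all isotopisms between our algebras, and their nuclei.
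\end{abstract}

\section{Introduction}
\label{sec:introduction}

A finite, not necessarily associative algebra with an identity element is called a \emph{division algebra}, or a \emph{semifield}, if the equation
\[
	x\circ y=0
\]
only holds when $x=0$ or $y=0$. The first non-associative examples were given in 1906 by Dickson~\cite{dickson}. Semifields coordinatize projective planes, and Albert~\cite{albert60} proved that two of these planes are isomorphic precisely if the semifields are \emph{isotopic}. Semifields are also the same objects as additive rank-metric codes of square matrices with maximum size and full minimum distance. A survey was written by Lavrauw and Polverino~\cite{lp}.

Many constructions of semifields are known, and some of them are very prolific; see, for instance, \cite{kw,sheekey,gk,ksz}. These constructions make use of intermediate fields. They give nothing new if the dimension $n$ over the ground field $\F_q$ is a prime. For such $n$ and large $q$, the only examples known for more than sixty years were the field $\F_{q^n}$ and the generalized twisted fields of Albert~\cite{albert61}. This leads to the following question.

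\begin{question}\label{question}
	Let $n$ be a prime. For which $q$ is there a division algebra of dimension $n$ over $\F_q$ that is isotopic neither to a field nor to a generalized twisted field, and how many such algebras are there?
\end{question}

For $n=2$ there are none by Dickson~\cite{dickson}, and for $n=3$ there are none by Menichetti~\cite{menichetti77}. Kaplansky~\cite{kaplansky} conjectured that there are also none for $n=5$ if $q$ is large enough. In 1996, Menichetti~\cite[Corollary~33]{menichetti96} asserted the same for every prime $n$. Very recently, Nagy and Zhou~\cite{nz} pointed out gaps in this proof and refuted both statements. For $q\equiv1\pmod3$ and $n\ge5$ coprime to $6$, they constructed a family of semifields that consists of $\varphi(n)$ or $\varphi(n)/2$ new isotopy classes. Their result leaves two things open. It says nothing about $q\not\equiv1\pmod3$, and in particular nothing about characteristic $3$. Moreover, the number of their examples does not depend on the size of $q$, whereas the number of twisted fields does. So it remained possible that almost all division algebras of a given prime dimension are twisted fields.

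In this paper, we settle the existence part of Question~\ref{question} for all $q\ge4$, and we show that twisted fields are in fact rare. For every $q=p^e\ge4$ and every $n\ge5$, prime or not, we construct at least
\[
	\frac{\varphi(n)}{2}\left\lceil\frac{(q-2)(q-3)}{e}\right\rceil
\]
non-isotopic semifields of order $q^n$ with center $\F_q$ that are not isotopic to fields or generalized twisted fields. If $3\nmid n$, we count the classes in our family exactly. If $3\mid n$, the bound improves by a factor of about $q^2/3$.

Our semifields are defined by a $3\times3$ determinant of Casorati type. The closest earlier work is that of Nagy and Zhou~\cite{nz}. Their multiplication is a special case of ours, and the idea of writing the multiplication maps as products of three binomials is theirs. We show that the cube root of unity on which their identity relies can be replaced by free parameters. The determinant is a difference analogue of the Wronskian of three functions, which underlies Grozman's exceptional invariant differential operator~\cite{grozman}.

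For the count, we carry over the strategy by which Kaspers and Zhou~\cite{kz} counted the almost perfect nonlinear functions of Taniguchi. One first proves that every equivalence between two members of a family consists of linearized monomials. The equivalence classes then become Galois orbits of parameters, and the order of the automorphism group separates the family from the earlier ones. Kaspers and Zhou obtain the monomials by comparing coefficients. We obtain them from the determinants of the multiplication maps, a tool also used in \cite{menichetti96,nz}.

The remainder of the paper has five sections. Section~\ref{sec:preliminaries} fixes the notation. In Section~\ref{sec:classes}, we recall the known semifields of prime dimension and present our construction. In Section~\ref{sec:isotopy}, we find all isotopisms within the new family and compare it with the twisted fields. Section~\ref{sec:number} contains the enumeration, and Section~\ref{sec:conclusion} lists some open problems.

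\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $q=p^e$ is a power of a prime $p$, and $K=\F_{q^n}$. We write $\N$ for the norm from $K$ to $\F_q$, and $\Tr$ for the \emph{absolute} trace from $K$ to $\F_p$. Field automorphisms are written as exponents, so that, for example, $u^{\sigma-1}=u^\sigma/u$ and $u^{2+\sigma}=u^2u^\sigma$. The symbol $\sigma$ always denotes a generator of $\Gal(K/\F_q)$. By Hilbert's Theorem~90, the homomorphism $u\mapsto u^{\sigma-1}$ on $K^*$ has kernel $\F_q^*$, and its image consists of the elements of norm $1$.

A \emph{presemifield} on $K$ is a bi-additive multiplication $\circ$ without zero divisors. We describe a multiplication by its $\F_p$-trilinear form
\[
	\Phi(x,y,z)=\Tr\big(z\,(x\circ y)\big),
\]
and we do not distinguish between the two.

\begin{definition}
	Let $\Phi$ and $\Phi'$ be presemifields on $K$. An \emph{isotopism} from $\Phi$ to $\Phi'$ is a triple $(A,B,C)$ of additive permutations of $K$ such that
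	\[
		\Phi'(A(x),B(y),C(z))=\Phi(x,y,z)\qquad\text{for all }x,y,z\in K.
	\]
	The isotopisms from $\Phi$ to itself form the \emph{autotopism group} $\Aut(\Phi)$.
\end{definition}

This agrees with the usual definition $A(x)\circ'B(y)=D(x\circ y)$, where $D$ is the inverse of the adjoint of $C$ with respect to the trace. The order of $\Aut(\Phi)$ is an isotopy invariant. We use two further standard facts; see \cite{knuth,lp}. First, every $\F_q$-bilinear presemifield on $K$ is isotopic to a division algebra of dimension $n$ over $\F_q$. Second, the multiplicative groups of the three nuclei of this division algebra are isomorphic to the three subgroups of $\Aut(\Phi)$ in which one of the components is the identity. The center lies in each nucleus.

Every additive map on $K$ has a unique representation $x\mapsto\sum_{\rho\in\Aut(K)}\alpha_\rho x^\rho$. We call it a \emph{monomial} if exactly one $\alpha_\rho$ is nonzero. Likewise, every $\F_p$-trilinear form on $K$ has a unique representation
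\begin{equation}
\label{eq:support}
	\Phi(x,y,z)=\Tr\Big(\sum_{\rho_1,\rho_2\in\Aut(K)}c_{\rho_1,\rho_2}\,x^{\rho_1}y^{\rho_2}z\Big)
\end{equation}
with $c_{\rho_1,\rho_2}\in K$. The set of pairs $(\rho_1,\rho_2)$ with $c_{\rho_1,\rho_2}\ne0$ is the \emph{support} of $\Phi$.

We will also need to extend scalars to the algebraic closure $\Omega$ of $\F_p$. We identify the algebra $K\otimes_{\F_p}\Omega$ with $\Omega^{ne}$ by sending $u\in K$ to $(u^\rho)_{\rho\in\Aut(K)}$. The trace extends to the sum of the coordinates, and $\sigma$ extends to a permutation of the coordinates. The coordinates fall into $e$ \emph{blocks}, one for each coset of $\Gal(K/\F_q)$ in $\Aut(K)$. We index the coordinates of a block by $\Z/n\Z$ in such a way that $(X^\sigma)_k=X_{k+1}$. For $u\in K$, the product of the coordinates of $u$ in a block is a conjugate of $\N(u)$.

\begin{lemma}
\label{lem:binomial}
	Let $\alpha,\beta\in\Omega^{\Z/n\Z}$, and let $i\not\equiv j\pmod n$. The linear map $Y\mapsto\alpha Y^{\sigma^i}-\beta Y^{\sigma^j}$ on $\Omega^{\Z/n\Z}$ has determinant
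	\[
		\pm\prod_{I}\Big(\prod_{k\in I}\alpha_k-\prod_{k\in I}\beta_k\Big),
	\]
	where $I$ runs through the cosets of the subgroup of $\Z/n\Z$ generated by $i-j$, and the sign does not depend on $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
	Substituting $Y$ for $Y^{\sigma^j}$ changes at most the sign, so assume $j=0$. The matrix is then block diagonal with one block for each $I$. In such a block, only the identity and one cycle of length $|I|$ contribute to the determinant. They give $(-1)^{|I|}\prod\beta_k$ and $(-1)^{|I|-1}\prod\alpha_k$.
\end{proof}

\section{Known semifields of prime dimension and a new class}
\label{sec:classes}

Table~\ref{tab:known} lists the infinite families of proper semifields of prime dimension $n\ge5$ over $\F_q$ that we are aware of, up to the permutations of the three variables introduced by Knuth~\cite{knuth}.

\begin{table}[ht]
	\centering
	\caption{Known families of proper semifields of prime dimension $n\ge5$ over $\F_q$.}
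	\label{tab:known}
	\begin{tabular}{lll}
		\hline
		Family & Condition & Reference\\\hline
		Generalized twisted fields & $q\ge3$ & \cite{albert61}\\
		Knuth's binary semifields & $q=2$ & \cite{knuthbinary}\\
		Coulter--Matthews and Ding--Yuan semifields & $q=3$ & \cite{cm,dy}\\
		Nagy--Zhou semifields & $q\equiv1\pmod3$ & \cite{nz}\\\hline
	\end{tabular}
\end{table}

A \emph{generalized twisted field} is a presemifield of the form
\begin{equation}
\label{eq:twisted}
	x\circ y=xy-\eta\,x^{\rho_1}y^{\rho_2},\qquad \eta\in K,\quad\rho_1,\rho_2\in\Aut(K).
\end{equation}
We allow $\eta=0$, so that the field is included. If $\eta\ne0$ and $1,\rho_1,\rho_2$ are distinct, then the center is the common fixed field of $\rho_1$ and $\rho_2$. In all other cases, \eqref{eq:twisted} is isotopic to the field~\cite{albert61}. For prime $n$, scaling $x$ multiplies $\eta$ by an arbitrary element of norm $1$, and $\N(\eta)=1$ produces zero divisors. So for prime $n$, the generalized twisted fields of dimension $n$ over $\F_q$ form at most
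\begin{equation}
\label{eq:number_twisted}
	1+(n-1)(n-2)(q-2)
\end{equation}
isotopy classes.

The semifields of Nagy and Zhou~\cite[Theorem~3.1]{nz} are defined for $\gcd(n,6)=1$ and $w\in\F_q$ with $w^2-w+1=0$, where $p\ne3$, by
\begin{equation}
\label{eq:nz}
	x*y=x^\sigma y^{\sigma^2}+x^\sigma y^{\sigma^{-1}}+x^{\sigma^{-2}}y^{\sigma^{-1}}
	+w\big(x^{\sigma^2}y^\sigma+x^{\sigma^{-1}}y^\sigma+x^{\sigma^{-1}}y^{\sigma^{-2}}\big).
\end{equation}

We now define our family.

\begin{definition}
\label{def:casoratian}
	Let $a,b,c,\gamma\in K^*$. For $x,y,z\in K$, put $x_0=x$, $y_0=y$, $z_0=z$ and
	\[
		x_{i+1}=ax_i^\sigma,\qquad y_{i+1}=by_i^\sigma,\qquad z_{i+1}=cz_i^\sigma .
	\]
	The \emph{Casoratian form} with these parameters is
	\[
		\Phi^\sigma_{a,b,c,\gamma}(x,y,z)=\Tr\left(\gamma\det\begin{pmatrix}x_0&x_1&x_2\\y_0&y_1&y_2\\z_0&z_1&z_2\end{pmatrix}\right).
	\]
	We call it \emph{admissible} if $\N(a)$, $\N(b)$ and $\N(c)$ are pairwise distinct.
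\end{definition}

The norm is surjective, so admissible forms exist precisely if $q\ge4$. We drop the superscript $\sigma$ when it is clear. The next lemma collects the elementary relations between these forms.

\begin{lemma}
\label{lem:trivial}
	Let $u,\alpha,\beta,\delta\in K^*$ and $\theta\in\Aut(K)$.
	\begin{enumerate}[label=(\alph*)]
		\item $\Phi_{ua,ub,uc,\gamma}=\Phi_{a,b,c,\gamma u^{2+\sigma}}$.
		\item $\Phi_{a,b,c,\gamma}(\alpha x,\beta y,\delta z)=\Phi_{a\alpha^{\sigma-1},\,b\beta^{\sigma-1},\,c\delta^{\sigma-1},\,\gamma\alpha\beta\delta}(x,y,z)$.
		\item $\Phi_{a,b,c,\gamma}(x,y,z)=\Phi_{a^\theta,b^\theta,c^\theta,\gamma^\theta}(x^\theta,y^\theta,z^\theta)$.
		\item Permuting the pairs $(x,a)$, $(y,b)$, $(z,c)$ changes $\Phi_{a,b,c,\gamma}(x,y,z)$ at most by a sign.
		\item $\Phi^{\sigma^{-1}}_{a,b,c,\gamma}$ is isotopic to $\Phi^\sigma_{1/a^\sigma,\,1/b^\sigma,\,1/c^\sigma,\,-\gamma}$.
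	\end{enumerate}
\end{lemma}
\begin{proof}
	In (a), the second column of the matrix is multiplied by $u$ and the third by $u^{1+\sigma}$. For (b), note that $a(\alpha x)^\sigma=\alpha\cdot a\alpha^{\sigma-1}x^\sigma$, and take the factors $\alpha,\beta,\delta$ out of the rows. Statement (c) is the invariance of the trace, and (d) is a permutation of the rows. For (e), the inverse of $x\mapsto ax^{\sigma^{-1}}$ is $x\mapsto x^\sigma/a^\sigma$. Hence we may take $x_2,y_2,z_2$ as the new variables and reverse the order of the columns.
\end{proof}

By (a), it suffices to consider $c=1$, and we write $\Phi_{a,b,\gamma}$ for $\Phi_{a,b,1,\gamma}$. This form is admissible if $\N(a)$, $\N(b)$ and $1$ are pairwise distinct. Put $m_{ij}=x_iy_j-x_jy_i$. Expanding the determinant along the last row shows that $\Phi_{a,b,\gamma}$ belongs to the $\F_q$-bilinear multiplication
\begin{equation}
\label{eq:product}
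	x\circ y=\gamma m_{12}-(\gamma m_{02})^{\sigma^{-1}}+(\gamma m_{01})^{\sigma^{-2}}.
\end{equation}

\begin{theorem}
\label{th:construction}
	Let $n\ge2$. Every admissible Casoratian form is a presemifield. More precisely, the multiplication \eqref{eq:product} satisfies
	\begin{equation}
	\label{eq:factorization}
		x\,(x\circ y)=R\big(Q_x(P_x(y))\big),
	\end{equation}
	where
	\[
		P_x(y)=bxy^\sigma-ax^\sigma y,\qquad
		Q_x(W)=\gamma bxW^\sigma-x^\sigma(\gamma W)^{\sigma^{-1}},\qquad
		R(J)=aJ-J^{\sigma^{-1}}.
	\]
\end{theorem}
\begin{proof}
	Put $W=m_{01}=P_x(y)$. Then $m_{12}=abW^\sigma$. In the identity
	\[
		x_1m_{02}=x_0m_{12}+x_2m_{01},
	\]
	we substitute $x_1=ax^\sigma$ and $x_2=a^{1+\sigma}x^{\sigma^2}$ and divide by $a$. This gives
	\[
		x^\sigma m_{02}=bxW^\sigma+a^\sigma x^{\sigma^2}W.
	\]
	Multiplying \eqref{eq:product} by $x$, we therefore obtain
	\begin{align*}
		x\,(x\circ y)&=a\gamma bxW^\sigma-(\gamma x^\sigma m_{02})^{\sigma^{-1}}+x(\gamma W)^{\sigma^{-2}}\\
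		&=a\gamma bxW^\sigma-ax^\sigma(\gamma W)^{\sigma^{-1}}-(\gamma bxW^\sigma)^{\sigma^{-1}}+x(\gamma W)^{\sigma^{-2}}\\
		&=aQ_x(W)-Q_x(W)^{\sigma^{-1}},
	\end{align*}
	which is \eqref{eq:factorization}.

	Let $x\ne0$. Each of the three maps is a difference of two terms. If it vanishes at a nonzero element, then these two terms have the same nonzero norm. For $P_x$ this means $\N(a)=\N(b)$, for $Q_x$ it means $\N(b)=1$, and for $R$ it means $\N(a)=1$. In the admissible case, all three maps are thus injective, and $x\circ y=0$ implies $y=0$.
\end{proof}

The proof of \eqref{eq:factorization} uses only that $\sigma$ is an automorphism of a commutative ring in which $a$ is a unit. So \eqref{eq:factorization} also holds for all $x,y\in K\otimes_{\F_p}\Omega$.

For $a=\gamma=w^2$ and $b=-w$, where $w^2-w+1=0$ and hence $w^3=-1$, the multiplication \eqref{eq:product} is exactly \eqref{eq:nz}. Thus the Nagy--Zhou semifields are the members of our family in which $\N(a)$ and $\N(b)$ are the two primitive cube roots of unity.

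\section{On the isotopy of Casoratian presemifields}
\label{sec:isotopy}

From now on, let $n\ge5$ and $q\ge4$. By Lemma~\ref{lem:trivial}~(e), we lose no isotopy class by assuming that $\sigma$ is the map $x\mapsto x^{q^s}$ with $0<s<\frac n2$ and $\gcd(s,n)=1$.

For a trilinear form $\Phi$ on $K$ and $X\in\Omega^{ne}$, let $\Delta_\Phi(X)$ be the determinant of the bilinear form $\Phi(X,\cdot,\cdot)$ on $\Omega^{ne}$. This is the determinant of the map $Y\mapsto X\circ Y$, and we regard it as a polynomial in the $ne$ coordinates of $X$.

\begin{lemma}
\label{lem:determinant}
	Let $\Phi=\Phi_{a,b,\gamma}$ be admissible.
	\begin{enumerate}[label=(\alph*)]
		\item If $n$ is odd, then $\Delta_\Phi$ is a nonzero multiple of the product of all coordinates.
		\item If $n$ is even, then $\Delta_\Phi$ is a product of $2e$ factors, two for each block. Each factor has the form $\mu E-\mu'O$ with $\mu,\mu'\in\Omega^*$, where $E$ and $O$ are the products of the coordinates with even and with odd index in that block.
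	\end{enumerate}
\end{lemma}
\begin{proof}
	It suffices to evaluate $\Delta_\Phi$ at points $X$ without zero coordinates, since these are Zariski dense. All maps in \eqref{eq:factorization} preserve the blocks. Fix a block, and let $\Pi$ be the product of the coordinates of $X$ in it. Multiplication by $X$ has determinant $\Pi$ on this block.

	By Lemma~\ref{lem:binomial}, the determinant of $P_X$ is $\pm\Pi$ times a conjugate of $\N(b)-\N(a)$, and the determinant of $R$ is, up to sign, a conjugate of $\N(a)-1$. So, by \eqref{eq:factorization}, the determinant of $Y\mapsto X\circ Y$ on the block is a nonzero constant times that of $Q_X$. We apply Lemma~\ref{lem:binomial} to $Q_X$ with
	\[
		i=1,\qquad j=-1,\qquad\alpha=\gamma bX,\qquad\beta=\gamma^{\sigma^{-1}}X^\sigma .
	\]
	If $n$ is odd, there is a single coset $I$, and we get $\pm\Pi$ times a conjugate of $\N(\gamma)(\N(b)-1)$. If $n$ is even, the cosets are the even and the odd indices, and we get two factors of the stated form.
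\end{proof}

\begin{proposition}
\label{prop:monomial}
	If $(A,B,C)$ is an isotopism between two admissible Casoratian forms, then $A$, $B$ and $C$ are monomials.
\end{proposition}
\begin{proof}
	By Lemma~\ref{lem:trivial}~(a) and (d), every permutation of the variables turns an admissible form into an admissible form with $c=1$. So it is enough to consider $A$. Denote the two forms by $\Phi$ and $\Phi'$. The defining equation of the isotopism is trilinear and hence remains valid over $\Omega$. Taking determinants gives
	\begin{equation}
	\label{eq:det_equiv}
		\Delta_{\Phi'}(A(X))=\kappa\,\Delta_\Phi(X)\qquad\text{for some }\kappa\in\Omega^*.
	\end{equation}
	If $A(x)=\sum_\rho\alpha_\rho x^\rho$, then $(\alpha_\rho)_\rho$ is a row of the matrix of $A$ on $\Omega^{ne}$. It therefore suffices to show that this matrix has only one nonzero entry in each row.

	\paragraph{Case 1.} Let $n$ be odd. By \eqref{eq:det_equiv} and Lemma~\ref{lem:determinant}~(a), each coordinate of $A(X)$ is a linear form dividing the product of the coordinates of $X$. Hence it is a multiple of one of them.

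	\paragraph{Case 2.} Let $n$ be even, so $n\ge6$. Denote by $\mathcal V$ the set of all $v\in\Omega^{ne}$ such that $\Delta_\Phi(X+tv)$ has degree at most $2$ in $t$, where $X$ is a vector of indeterminates.

	Suppose that, in some block, $v$ has $k$ nonzero coordinates of even index and $\ell$ of odd index. Consider one of the two factors $\mu E-\mu'O$ of this block, evaluated at $X+tv$. If $k\ne\ell$, its degree in $t$ is $\max(k,\ell)$. The same is true if $k=\ell<\frac n2$, because the leading coefficients of $E$ and $O$ are then non-constant monomials in disjoint sets of variables. If $k=\ell=\frac n2$, then the coefficient of $t^{n/2-1}$ is a nonzero linear form, and the degree is at least $\frac n2-1\ge2$. Consequently, the block contributes $0$ to the degree of $\Delta_\Phi(X+tv)$ if $k=\ell=0$, it contributes $2$ if $\max(k,\ell)=1$, and it contributes at least $4$ otherwise.

	Thus $\mathcal V$ is the union of the planes spanned by two coordinate axes that lie in the same block and have indices of different parity. This description does not depend on $\sigma$ or on the parameters. So \eqref{eq:det_equiv} yields $A(\mathcal V)=\mathcal V$. Since $\Omega$ is infinite, $A$ permutes the finitely many planes. The nonzero intersections of two distinct planes are exactly the coordinate axes. Hence $A$ permutes the axes.
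\end{proof}

We can now determine all isotopisms.

\begin{theorem}[Main Theorem]
\label{th:main}
	Let $q\ge4$ and $n\ge5$. Let $\sigma\colon x\mapsto x^{q^s}$ and $\sigma'\colon x\mapsto x^{q^{s'}}$, where $0<s,s'<\frac n2$ are coprime to $n$. Suppose that $\Phi=\Phi^\sigma_{a,b,\gamma}$ and $\Phi'=\Phi^{\sigma'}_{a',b',\gamma'}$ are admissible. A triple $(A,B,C)$ is an isotopism from $\Phi$ to $\Phi'$ if and only if $s=s'$ and
	\begin{equation}
	\label{eq:maps}
		A(x)=\lambda\delta x^\theta,\qquad B(y)=\mu\delta y^\theta,\qquad C(z)=\delta z^\theta
	\end{equation}
	for some $\theta\in\Aut(K)$ and $\lambda,\mu,\delta\in K^*$ with
	\begin{equation}
	\label{eq:conditions}
		a^\theta=a'\lambda^{\sigma-1},\qquad b^\theta=b'\mu^{\sigma-1},\qquad\gamma^\theta=\gamma'\lambda\mu\,\delta^{1+\sigma+\sigma^2}.
	\end{equation}
\end{theorem}
\begin{proof}
	Let $(A,B,C)$ be an isotopism. By Proposition~\ref{prop:monomial}, we can write
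	\[
		A(x)=\lambda\delta x^{\theta_1},\qquad B(y)=\mu\delta y^{\theta_2},\qquad C(z)=\delta z^{\theta_3}
	\]
	with $\lambda,\mu,\delta\in K^*$ and $\theta_1,\theta_2,\theta_3\in\Aut(K)$.

	\paragraph{Claim.} \emph{We have $s=s'$ and $\theta_1=\theta_2=\theta_3$.}

	\medskip\noindent
	The determinant defining $\Phi$ has one term in $x^{\sigma^i}y^{\sigma^j}z^{\sigma^k}$ for each permutation $(i,j,k)$ of $(0,1,2)$. In the representation \eqref{eq:support}, this term gives the pair $(\sigma^{i-k},\sigma^{j-k})$. The six values of $(i-k,j-k)$ are
	\[
		(1,2),\quad(2,1),\quad(1,-1),\quad(-1,1),\quad(-1,-2),\quad(-2,-1).
	\]
	As $n\ge5$, the numbers $\pm1,\pm2$ are distinct modulo $n$. So these six pairs are distinct and form the support of $\Phi$. When $(\rho_1,\rho_2)$ runs through the support, each of $\rho_1$, $\rho_2$ and $\rho_1\rho_2^{-1}$ takes the values $\sigma^{\pm1}$ twice and the values $\sigma^{\pm2}$ once.

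	Put $\tau_1=\theta_1\theta_3^{-1}$ and $\tau_2=\theta_2\theta_3^{-1}$. The support of $\Phi'(A(x),B(y),C(z))$ consists of the six pairs $(\tau_1\sigma'^{\,i-k},\tau_2\sigma'^{\,j-k})$. The two supports coincide. Comparing the values that occur twice, we find
	\begin{equation}
	\label{eq:tau}
		\{\tau\sigma',\tau\sigma'^{-1}\}=\{\sigma,\sigma^{-1}\}\qquad\text{for each }\tau\in\{\tau_1,\ \tau_2,\ \tau_1\tau_2^{-1}\}.
	\end{equation}
	Multiplying the two elements on either side gives $\tau^2=1$. The cyclic group $\Aut(K)$ has at most one involution, so at least one of $\tau_1$, $\tau_2$, $\tau_1\tau_2^{-1}$ is trivial. Then \eqref{eq:tau} shows $\sigma'=\sigma^{\pm1}$, and hence $s=s'$. If some $\tau$ were nontrivial, \eqref{eq:tau} would now give $\tau\sigma=\sigma^{-1}$ and thus $\sigma^4=1$. This contradicts $n\ge5$ and proves the Claim.

	\medskip
	It remains to decide when a triple \eqref{eq:maps} is an isotopism for $s=s'$. Apply Lemma~\ref{lem:trivial}~(b), and then (a) with $u=\delta^{\sigma-1}$. Since $\delta^3u^{2+\sigma}=\delta^{1+\sigma+\sigma^2}$, we get
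	\[
		\Phi'(A(x),B(y),C(z))=\Phi_{a'\lambda^{\sigma-1},\ b'\mu^{\sigma-1},\ \gamma'\lambda\mu\delta^{1+\sigma+\sigma^2}}(x^\theta,y^\theta,z^\theta).
	\]
	By Lemma~\ref{lem:trivial}~(c), we also have $\Phi(x,y,z)=\Phi_{a^\theta,b^\theta,\gamma^\theta}(x^\theta,y^\theta,z^\theta)$. So \eqref{eq:conditions} is sufficient.

	It is necessary because a form $\Phi_{a,b,\gamma}$ determines its three parameters. Indeed, the six terms of the determinant belong to different elements of the support, so the form determines their coefficients. Those for $(i,j,k)=(1,0,2)$, $(2,0,1)$, $(0,1,2)$ and $(0,2,1)$ are
	\[
		-\gamma a,\qquad\gamma a^{1+\sigma},\qquad\gamma b,\qquad-\gamma b^{1+\sigma}.
	\]
	Their quotients give $a^\sigma$ and $b^\sigma$, and then $\gamma$ is determined as well.
\end{proof}

In the rest of the paper, we put
\[
	d=\gcd(3,n).
\]
For $\delta\in K^*$, we have $(\delta^{1+\sigma+\sigma^2})^{\sigma-1}=\delta^{\sigma^3-1}$, and the fixed field of $\sigma^3$ is $\F_{q^d}$. Hence
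\begin{equation}
\label{eq:kernel}
	\delta^{1+\sigma+\sigma^2}\in\F_q^*\quad\Longleftrightarrow\quad\delta\in\F_{q^d}^*.
\end{equation}

\begin{theorem}
\label{th:autotopisms}
	Let $q\ge4$ and $n\ge5$, and let $\Phi=\Phi_{a,b,\gamma}$ be admissible.
	\begin{enumerate}[label=(\alph*)]
		\item $|\Aut(\Phi)|=h\,(q-1)(q^d-1)$ for a divisor $h$ of $ne$. If $3\nmid n$, then $h=ne/f$, where $\F_{p^f}$ is the field generated by $\N(a)$ and $\N(b)$.
		\item The center and all three nuclei of a semifield isotopic to $\Phi$ have order $q$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	(a) Sending an autotopism \eqref{eq:maps} to $\theta$ is a homomorphism from $\Aut(\Phi)$ to $\Aut(K)$. Let $h$ be the order of its image. By \eqref{eq:conditions}, its kernel is given by
	\[
		\lambda,\mu\in\F_q^*,\qquad\lambda\mu\,\delta^{1+\sigma+\sigma^2}=1.
	\]
	By \eqref{eq:kernel}, we may choose $\delta\in\F_{q^d}^*$ and $\lambda\in\F_q^*$ freely, and then $\mu$ is determined. So the kernel has order $(q-1)(q^d-1)$.

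	Let $3\nmid n$. By \eqref{eq:kernel}, the map $\delta\mapsto\delta^{1+\sigma+\sigma^2}$ induces a permutation of $K^*/\F_q^*$. The first two equations of \eqref{eq:conditions} are unaffected if $\lambda$ is multiplied by an element of $\F_q^*$. Hence the third equation can be satisfied whenever the first two can. By Hilbert's Theorem~90, this happens precisely if $\theta$ fixes $\N(a)$ and $\N(b)$.

	(b) If one component of an autotopism is the identity, then $\theta=1$ and $\lambda,\mu\in\F_q^*$. As one of $\lambda\delta$, $\mu\delta$, $\delta$ equals $1$, all three lie in $\F_q^*$, and \eqref{eq:conditions} says that their product is $1$. So there are $q-1$ such autotopisms for each component, and each nucleus has order $q$. The center has order at least $q$ because the multiplication is $\F_q$-bilinear.
\end{proof}

The small size of the autotopism group distinguishes our family from Albert's.

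\begin{corollary}
\label{cor:not_twisted}
	Let $q\ge4$ and $n\ge5$. No admissible Casoratian form is isotopic to a field or a generalized twisted field.
\end{corollary}
\begin{proof}
	The multiplication \eqref{eq:twisted} satisfies $(\alpha x)\circ(\beta y)=\alpha\beta\,(x\circ y)$ whenever $\alpha^{\rho_1-1}\beta^{\rho_2-1}=1$. These pairs $(\alpha,\beta)$ form the kernel of a homomorphism from $K^*\times K^*$ to $K^*$. So \eqref{eq:twisted} has at least $q^n-1$ autotopisms.

	On the other hand, $e\le q/2$, and $n\le2q^{n-d-2}$. The latter holds for $n=5$ and $n=6$ by inspection, and for $n\ge7$ because $n\le2\cdot4^{n-5}$. Therefore $ne(q-1)<q^{n-d}$, and Theorem~\ref{th:autotopisms}~(a) gives
	\[
		|\Aut(\Phi)|\le ne(q-1)(q^d-1)<q^{n-d}(q^d-1)<q^n-1.\qedhere
	\]
\end{proof}

This answers the existence part of Question~\ref{question} for $q\ge4$: such an algebra exists if and only if $n\ge5$. For $q=2$ and $q=3$, five-dimensional division algebras other than generalized twisted fields were already known; see \cite{knuthbinary} and \cite{rcr}. So there is no finite field over which the conclusion of Kaplansky's conjecture holds.

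\begin{corollary}
\label{cor:not_commutative}
	Let $q\ge4$ and $n\ge5$. No admissible Casoratian form is isotopic to a commutative semifield, and this remains true after any permutation of the variables.
\end{corollary}
\begin{proof}
	By Lemma~\ref{lem:trivial}, it suffices to prove the first statement for $\Phi=\Phi_{a,b,\gamma}$. Suppose that $(A,B,C)$ is an isotopism from $\Phi$ to a form that is symmetric in its first two variables. Then
	\[
		\Phi(x,y,z)=\Phi(A^{-1}B(y),B^{-1}A(x),z)=\Phi_{b,a,-\gamma}(B^{-1}A(x),A^{-1}B(y),z).
	\]
	This is an isotopism from $\Phi_{a,b,\gamma}$ to $\Phi_{b,a,-\gamma}$ whose third component is the identity. In Theorem~\ref{th:main} we thus have $\theta=1$, and \eqref{eq:conditions} gives $\N(a)=\N(b)$, a contradiction.
\end{proof}

\section{On the total number of non-isotopic Casoratian presemifields}
\label{sec:number}

By Theorem~\ref{th:main}, different values of $s$ with $0<s<\frac n2$ never give isotopic presemifields. So we fix $\sigma$ and count the classes of admissible triples $(a,b,\gamma)$. We write $(a,b,\gamma)\approx(a',b',\gamma')$ if \eqref{eq:conditions} has a solution with $\theta=1$. This is an equivalence relation, and we denote the set of its classes by $\mathcal X$. The group $\Aut(K)$ acts on $\mathcal X$ by acting on all three parameters. Theorem~\ref{th:main} says that the isotopy classes for the given $\sigma$ are the orbits of this action.

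\begin{lemma}
\label{lem:classes}
	\leavevmode
	\begin{enumerate}[label=(\alph*)]
		\item The map $(a,b,\gamma)\mapsto(\N(a),\N(b))$ induces a surjection from $\mathcal X$ onto the set of the $(q-2)(q-3)$ ordered pairs of distinct elements of $\F_q\setminus\{0,1\}$. Each of its fibers has $\frac{q^d-1}{q-1}$ elements.
		\item The automorphism $\sigma^d$ acts trivially on $\mathcal X$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	(a) By \eqref{eq:conditions}, the two norms are constant on each class, and all pairs occur because the norm is surjective. Fix $a$ and $b$. By Hilbert's Theorem~90, every triple with the same two norms is equivalent to $(a,b,\gamma)$ for some $\gamma$. Moreover, $(a,b,\gamma)\approx(a,b,\gamma')$ if and only if $\gamma/\gamma'$ lies in the group
	\[
		H=\{\nu\,\delta^{1+\sigma+\sigma^2}:\nu\in\F_q^*,\ \delta\in K^*\}.
	\]
	Now $H/\F_q^*$ is the image of an endomorphism of $K^*/\F_q^*$ whose kernel is $\F_{q^d}^*/\F_q^*$, by \eqref{eq:kernel}. So $H$ has index $\frac{q^d-1}{q-1}$ in $K^*$.

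	(b) If $d=1$, this follows from (a), as $\sigma$ fixes the norms. If $d=3$, then
	\[
		\lambda=a^{1+\sigma+\sigma^2},\qquad\mu=b^{1+\sigma+\sigma^2},\qquad\delta=\frac{\gamma^{\sigma-1}}{ab}
	\]
	satisfy $a^{\sigma^3}=a\lambda^{\sigma-1}$, $b^{\sigma^3}=b\mu^{\sigma-1}$ and $\gamma^{\sigma^3}=\gamma\lambda\mu\delta^{1+\sigma+\sigma^2}$.
\end{proof}

\begin{theorem}
\label{th:number}
	Let $q=p^e\ge4$ and $n\ge5$, and let $I(q,n)$ be the number of isotopy classes of admissible Casoratian forms on $\F_{q^n}$. If $3\nmid n$, then
	\[
		I(q,n)=\frac{\varphi(n)}{2e}\sum_{f\mid e}\varphi\!\left(\frac ef\right)(p^f-2)(p^f-3).
	\]
	If $3\mid n$, then
	\[
		I(q,n)\ge\frac{\varphi(n)}{2}\left\lceil\frac{(q-2)(q-3)(q^2+q+1)}{3e}\right\rceil .
	\]
\end{theorem}
\begin{proof}
	There are $\varphi(n)/2$ choices for $s$. For each of them, we count the orbits of $\Aut(K)$ on $\mathcal X$.

	Let $3\nmid n$. By Lemma~\ref{lem:classes}~(a), these are the orbits of $\Gal(\F_q/\F_p)$ on the ordered pairs of distinct elements of $\F_q\setminus\{0,1\}$. For each $f\mid e$, exactly $\varphi(e/f)$ elements of this group have fixed field $\F_{p^f}$, and each of them fixes $(p^f-2)(p^f-3)$ pairs. The formula follows from Burnside's lemma.

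	Let $3\mid n$. Then $|\mathcal X|=(q-2)(q-3)(q^2+q+1)$. The subgroup generated by $\sigma^3$ has index $3e$ in $\Aut(K)$. So, by Lemma~\ref{lem:classes}~(b), no orbit has more than $3e$ elements.
\end{proof}

Together with the results of Section~\ref{sec:isotopy}, this yields the bound announced in the introduction.

\begin{corollary}
\label{cor:bound}
	Let $q=p^e\ge4$ and $n\ge5$. There are at least
	\[
		\frac{\varphi(n)}{2}\left\lceil\frac{(q-2)(q-3)}{e}\right\rceil
	\]
	pairwise non-isotopic division algebras of dimension $n$ with center $\F_q$ that are isotopic neither to a field nor to a generalized twisted field.
\end{corollary}
\begin{proof}
	By Lemma~\ref{lem:classes}, we have $|\mathcal X|\ge d(q-2)(q-3)$, and every orbit has at most $de$ elements. Now apply Theorem~\ref{th:autotopisms}~(b) and Corollary~\ref{cor:not_twisted}.
\end{proof}

\begin{corollary}
\label{cor:rare}
	Let $n\ge5$ be a prime and $q=p^e\ge4$. Among all isotopy classes of $n$-dimensional division algebras over $\F_q$, the proportion of fields and generalized twisted fields is at most $\frac{2e(n-1)}{q-3}$. In particular, it tends to $0$ as $q\to\infty$.
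\end{corollary}
\begin{proof}
	The number \eqref{eq:number_twisted} is at most $(n-1)^2(q-2)$. By Corollary~\ref{cor:bound}, there are at least $\frac{(n-1)(q-2)(q-3)}{2e}$ classes in total. Finally, $e\le\log_2q$.
\end{proof}

Table~\ref{tab:numbers} shows the values of Theorem~\ref{th:number} in dimension five, the bound from Corollary~\ref{cor:bound}, and the number of classes found by Nagy and Zhou~\cite{nz}. For any other $n\ge5$ coprime to $6$, all entries are multiplied by $\varphi(n)/4$.

\begin{table}[ht]
	\centering
	\caption{Number of non-isotopic Casoratian presemifields of order $q^5$.}
	\label{tab:numbers}
	\begin{tabular}{l*{10}{r}}
		\hline
		$q$ & 4 & 5 & 7 & 8 & 9 & 11 & 13 & 16 & 25 & 27\\\hline
		$I(q,5)$ & 2 & 12 & 40 & 20 & 42 & 144 & 220 & 92 & 512 & 400\\
		bound & 2 & 12 & 40 & 20 & 42 & 144 & 220 & 92 & 506 & 400\\
		classes in \cite{nz} & 2 & 0 & 4 & 0 & 0 & 0 & 4 & 2 & 2 & 0\\\hline
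	\end{tabular}
\end{table}

\section{Conclusion and open questions}
\label{sec:conclusion}

We have shown that division algebras other than fields and generalized twisted fields exist over every $\F_q$ with $q\ge4$ and in every dimension $n\ge5$. In prime dimension, the number of their isotopy classes grows at least like $q^2/e$, and so they eventually outnumber the twisted fields. Previously, at most $n-1$ such classes were known for $q\ge4$, and only for $q\equiv1\pmod3$.

The counting part of Question~\ref{question} is answered here only by a lower bound. We leave the following problems open.
\begin{itemize}
	\item Let $n\ge7$ be a prime and let $q$ be large. Decide whether every $n$-dimensional division algebra over $\F_q$ is isotopic to a generalized twisted field or to a Casoratian presemifield.
	\item For fixed $q$, our bound is only linear in the prime $n$. Decide whether the number of semifields of order $q^n$ with center $\F_q$ grows exponentially as $n$ runs through the primes.
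	\item Our construction needs three distinct nonzero norms. It would be interesting to find an analogue for $q=2$ or $q=3$.
\end{itemize}

\end{document}
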